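\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Coulomb's law behind superconducting walls with gauge-kinetic mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We analyze the static potential between two charges when the
photon mixes kinetically with any number of massive hidden photons and
the superconductor has an arbitrary shape. A change of variables gives
the theory a maximum principle, valid to all orders in the mixing. It
yields optimal upper and lower bounds on the potential, and a necessary
and sufficient condition for a screening phase. Walls of finite
thickness do not screen, even when they are ideal. The potential falls
as $1/L^3$ between plates, as $1/(L\ln^2L)$ in a tube, and as $1/L$
between charges sealed in two separate grounded boxes. We determine the
coefficients, in closed form for plates and spheres, and bound the
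potential that can leak into a cavity of any shape.
\end{abstract}

\maketitle

\pagestyle{myheadings} \markright{{\it Coulomb's law behind
superconducting walls with gauge-kinetic mixing}}

Additional $U(1)$ gauge bosons that mix kinetically with the photon are
among the simplest extensions of the Standard Model \cite{Okun,Holdom},
and they arise naturally in string compactifications \cite{Abel}. None
has been observed so far (see \cite{Caputo} for the present status).
Tests of Coulomb's law are a particularly clean way to look for them,
because they do not depend on how the new particles decay
\cite{Williams,Roy}. At macroscopic distances these tests are carried
out behind a shield.

For one hidden photon, Gaete and Schmidt \cite{GS} obtained the static
potential to all orders in the mixing. In vacuum it is a Coulomb term
plus a Yukawa term. With a London mass it becomes a sum of two Yukawa
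terms, and they concluded that the theory is in a screening phase
inside a superconducting box. Their London mass, however, is constant
throughout space, so the box has neither a cavity nor an exterior.

The vacuum potential has since been extended to general spectral
densities \cite{Betzios} and to many hidden photons \cite{Monath}. To
our knowledge, static fields behind walls have been treated only for
special shapes and at lowest order in the mixing. Jaeckel and Redondo
\cite{Redondo} had pointed out that a static magnetic field can cross a
plane superconducting wall as a hidden field, and their mechanism
underlies the effects found below. The voltage between thin concentric
spheres was computed by Kroff and Malta \cite{Kroff} and, for many
hidden photons, by Jaeckel and Monath \cite{Monath}. Shields in an
oscillating hidden background are studied in \cite{Radio,Qi}.

Our aim is to treat a box that does have a cavity and an exterior, for
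any shape, any number of hidden photons and any admissible mixing. The
main results are the optimal bounds (\ref{bounds}), the long-distance
laws (\ref{slab})--(\ref{closed}), and the leakage bound (\ref{leak}).
We also find exactly when the screening phase of \cite{GS} occurs.

We consider $N$ hidden photons and a position-dependent photon mass
$\mu({\bf x})\ge0$, with Lagrangian density
\begin{eqnarray}
{\cal L}&=&-\frac14F_{\nu\lambda}F^{\nu\lambda}
+\frac12\mu^2A_\nu A^\nu-\rho A^0\nonumber\\
&&-\sum_{a=1}^N\Big(\frac14B_{a\nu\lambda}B_a^{\nu\lambda}
+\frac{\chi_a}2F_{\nu\lambda}B_a^{\nu\lambda}\Big)\nonumber\\
&&+\frac12\sum_{a=1}^Nm_a^2B_{a\nu}B_a^\nu . \label{lag}
\end{eqnarray}
Mixing among the hidden fields can be removed by a linear redefinition,
so it is included. We take $0<m_1\le\dots\le m_N$ and $\chi_a\ne0$. The
absence of ghosts requires
\[
Z\equiv1-\chi^2>0,\qquad \chi^2\equiv\sum_a\chi_a^2 ,
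\]
and we impose no other restriction on the mixing.

The function $\mu$ is bounded, except on ideal walls. These are regions
with Lipschitz boundary on which $\mu=\infty$, meaning $A^0=0$. Charges
are always placed away from ideal walls. As in \cite{GS}, the mass term
describes a grounded medium. In a real material $A^0$ is screened over
the Thomas--Fermi length instead of the London length, which changes
only the value of $\mu$.

For a static charge density $\rho$, the Gauss laws read
\begin{eqnarray}
-\nabla^2\Big(A^0+\sum_a\chi_aB_a^0\Big)+\mu^2A^0&=&\rho,\nonumber\\
-\nabla^2\big(B_a^0+\chi_aA^0\big)+m_a^2B_a^0&=&0. \label{gauss}
\end{eqnarray}
Since the theory is quadratic, shifting the fields by the solution of
(\ref{gauss}) removes the source. The quantum ground-state energy is
therefore $\langle H\rangle_0+\frac12\int\rho A^0$. For charges $\pm q$
at ${\bf x}$ and ${\bf y}$ it contains two self-energies, each
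depending on one position only, and the interaction
\begin{equation}
V=-q^2G({\bf x},{\bf y}).
\end{equation}
Here $G$ is the potential $A^0({\bf x})$ of a unit charge at ${\bf y}$,
with all fields vanishing at infinity. We write $L=|{\bf x}-{\bf y}|$
and $Y_m(r)=e^{-mr}/4\pi r$, and $C$ denotes constants whose value is
immaterial.

The essential step is to use the variables
\begin{equation}
\phi_0=A^0,\qquad \phi_a=A^0+B_a^0/\chi_a .
\end{equation}
Equations (\ref{gauss}) then become
\begin{eqnarray}
-Z\nabla^2\phi_0+\sum_a\chi_a^2m_a^2(\phi_0-\phi_a)+\mu^2\phi_0
&=&\rho, \label{vis}\\
-\nabla^2\phi_a+m_a^2(\phi_a-\phi_0)&=&0. \label{hid}
\end{eqnarray}
On ideal walls (\ref{vis}) is replaced by $\phi_0=0$. Equation
(\ref{hid}) holds everywhere, so
\begin{equation}
\phi_a=m_a^2\,Y_{m_a}*\phi_0 . \label{conv}
\end{equation}

Let $\Phi=(\phi_0,\dots,\phi_N)$, with scalar product
$\Phi\cdot\Phi'=Z\phi_0\phi_0'+\sum_a\chi_a^2\phi_a\phi_a'$. Let
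$e=(1,0,\dots,0)$, let $P$ project on $e$, and define the symmetric
operator $Q$ by $\Phi\cdot Q\Phi=\sum_a\chi_a^2m_a^2(\phi_a-\phi_0)^2$.
The system is ${\cal D}\Phi=\rho e/Z$, where
${\cal D}=-\nabla^2+Q+\mu^2P/Z$ has the quadratic form
\begin{equation}
{\cal E}[\Phi]=\int\big(\nabla\Phi\cdot\nabla\Phi+\Phi\cdot Q\Phi
+\mu^2\phi_0^2\big).
\end{equation}
The kernel of $Q$ is spanned by the unit vector
${\bf 1}=(1,\dots,1)$. Thus in empty space $U={\bf 1}\cdot\Phi$ is
harmonic, while $\Phi-U{\bf 1}$ consists of massive modes.

The off-diagonal couplings in (\ref{vis}) and (\ref{hid}) are never
positive, whatever the signs of the $\chi_a$. Systems of this kind are
known to obey a maximum principle \cite{Protter}. We need the following
form, in which inequalities hold componentwise. {\it If
${\cal D}\Phi\ge0$ in a region, and $\Phi\ge0$ on its boundary and at
infinity, then $\Phi\ge0$ throughout the region.} On ideal walls the
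zeroth inequality is replaced by $\phi_0\ge0$.

To prove it, note that $\Phi+\epsilon{\bf 1}$ with $\epsilon>0$
satisfies the same hypotheses. Its negative part $\Psi$, with
components $\psi_i=\max(-\phi_i-\epsilon,0)$, has bounded support and
vanishes on the boundary, and $\psi_0=0$ on ideal walls. We integrate
by parts and use
$(\psi_a-\psi_0)(\phi_a-\phi_0)\le-(\psi_a-\psi_0)^2$ to get
\begin{equation}
0\le\int\Psi\cdot{\cal D}(\Phi+\epsilon{\bf 1})\le-{\cal E}[\Psi].
\end{equation}
Hence $\Psi=0$, and we let $\epsilon\to0$. The proof also applies to
${\cal D}+k^2$, and in any dimension.

It follows that $G\ge0$. Next let $\Phi$ and $\Phi'$ be the fields of
one positive source in two media with $\mu\le\mu'$. Then
${\cal D}'(\Phi-\Phi')=(\mu'^2-\mu^2)\phi_0e/Z\ge0$, and
$\phi_0-\phi_0'\ge0$ on the ideal walls of $\mu'$. Therefore
$\Phi\ge\Phi'$: adding superconductor anywhere can only weaken the
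interaction.

For constant $\mu$, let $v_j$ be the normalized eigenvectors of
$Q+\mu^2P/Z$, with eigenvalues $M_j^2$. Expanding in them gives
\begin{equation}
G=\sum_{j=0}^Nr_jY_{M_j}(L),\quad r_j=(v_j)_0^2,\quad
\sum_jr_j=\frac1Z . \label{hom}
\end{equation}
For $N=1$ these are the two potentials of \cite{GS}.\footnote{The
masses solve $ZM_j^4-(m_1^2+\mu^2)M_j^2+m_1^2\mu^2=0$. This corrects
the expressions for $M_{1,2}^2$ printed in \cite{GS}, which are not
dimensionally consistent.} From now on $v_j$, $M_j$ and $r_j$ refer to
the vacuum, where $v_0={\bf 1}$, $M_0=0$ and $r_0=1$. The corresponding
function $G_{\rm vac}$ is an upper bound for $G$ in every box.

There is also a universal lower bound. Suppose that $\mu=0$ within a
distance $b$ of each charge, and that $L>2b$. By monotonicity, $G$ is
smallest when everything outside these two balls is an ideal
superconductor. For that configuration we eliminate $\phi_a$ with
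(\ref{conv}), and find in the balls
\[
\Big(-Z\nabla^2+\sum_a\chi_a^2m_a^2\Big)\phi_0-J*\phi_0=\rho,
\]
where $J=\sum_a\chi_a^2m_a^4Y_{m_a}>0$.

Let $G_b\ge0$ be the Green operator of a single spherical cavity of
radius $b$ in an infinite ideal medium, and let $g(r)$ be the potential
of a unit charge at its center. The restrictions $\phi^x$ and $\phi^y$
of $\phi_0$ to the two balls satisfy
\begin{equation}
\phi^x=G_b(J*\phi^y),\qquad \phi^y=g+G_b(J*\phi^x).
\end{equation}
Thus $\phi^y\ge g$. Since $\phi^y\le G_{\rm vac}$, and $J\le CJ(L)$
between the balls, we also have $\int(\phi^y-g)\le CJ(L)^2$. By the
symmetry of $G_b$,
\[
G=\int d^3s\,d^3s'\,g(|{\bf s}-{\bf x}|)\,J(|{\bf s}-{\bf s}'|)\,
\phi^y({\bf s}').
\]
Replacing $\phi^y$ by $g$ lowers this integral by at most $CJ(L)^3$.
The average of $Y_m$ over a sphere of radius $r$ that does not enclose
its pole is $\sinh(mr)/mr$ times its value at the center. The remaining
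integral therefore equals $\sum_a\chi_a^2f_a^2Y_{m_a}(L)$, with
\begin{equation}
f_a=m_a^2\int_{r<b}d^3r\,g(r)\frac{\sinh m_ar}{m_ar}>0 . \label{fa}
\end{equation}
We conclude that, for every arrangement of superconductors outside the
two balls,
\begin{equation}
\sum_a\chi_a^2f_a^2e^{-m_aL}\le-\frac{4\pi LV}{q^2}
\le1+\sum_{j\ge1}r_je^{-M_jL}. \label{bounds}
\end{equation}

Both bounds are optimal. The upper one is attained in vacuum. The lower
one is attained by the two cavities, up to a relative error
$O(e^{-2m_1L})$. Hence no shield makes the range shorter than $1/m_1$,
and different hidden photons cannot cancel one another, in contrast with
the interference found for propagating light \cite{Monath}. For small
mixing $g=(1/r-1/b)/4\pi$, so $f_a=\sinh(m_ab)/m_ab-1$. The exact value
for $N=1$ is given in (\ref{fexact}).

We next ask when there is a screening phase, by which we mean that $V$
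decays exponentially in $L$, uniformly in the positions of the charges.
Write $G=\int_0^\infty p(t)\,dt$, where $Zp(t)$ is the $00$ entry of
the kernel of $e^{-t{\cal D}}$. The formula
$e^{-t{\cal D}}=\lim_j(1+t{\cal D}/j)^{-j}$ and the maximum principle
show that $p$ is nonnegative and at most its vacuum value, so
\begin{equation}
0\le p(t)\le Z^{-1}(4\pi t)^{-3/2}e^{-L^2/4t}. \label{heat}
\end{equation}
For this question we take $\mu$ bounded. We call the medium {\it
pervasive} if, for some $\ell$, the integral of $\mu^2$ over every cube
of side $\ell$ exceeds a fixed positive number. A condition of this
type is known from scalar diffusion with absorption \cite{Arendt}.

In a pervasive medium, Poincar\'e's inequality gives
$\int\phi_0^2\le C\int(|\nabla\phi_0|^2+\mu^2\phi_0^2)$ on each cube,
with the same $C$. The term $\Phi\cdot Q\Phi$ controls the other
components, so ${\cal D}\ge\kappa^2$ for some $\kappa>0$. Schwarz's
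inequality and (\ref{heat}) then give $p(t)\le Ce^{-\kappa^2t}$ for
$t\ge\kappa^{-2}$. Using this for $t>L/2\kappa$, and (\ref{heat}) for
smaller $t$, we get $G\le Ce^{-\kappa L/2}$ at large $L$.

In any other medium there are, for every $\ell$, balls of radius $\ell$
in which $\int\mu^2$ is arbitrarily small. Place the charges near the
center of such a ball, with $L\ll\ell$. The difference
$\Phi_{\rm vac}-\Phi$ solves the vacuum equations with source
$\mu^2\phi_0\le\mu^2G_{\rm vac}$, and it is at most $C{\bf 1}/\ell$ on
the boundary. Hence
\[
0\le G_{\rm vac}-G\le\frac C\ell
+\int_{\rm ball}G_{\rm vac}\,\mu^2\,G_{\rm vac}.
\]
The right side can be made arbitrarily small, so the full vacuum
potential is approached at every $L$. We conclude that {\it there is a
screening phase if and only if the medium is pervasive}. The uniform
medium of \cite{GS} is pervasive, but a box surrounded by vacuum is
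not.

This leaves open whether charges {\it inside} a box are screened. For
ideal walls and $\chi=0$ they are: their interaction decays
exponentially along a tube or between plates, and it vanishes between
two sealed boxes. We now show that any nonzero mixing changes all three
laws.

Let $\mu$ depend only on $n$ coordinates $u$. We assume that it is
positive on a set of nonzero measure and has compact support in
$|u|<R_0$. Otherwise the profile is arbitrary, and ideal walls are
again allowed. The cases $n=1,2,3$ describe plates, a tube of any cross
section, and a bounded box.

For $n=1,2$, let the charges have fixed transverse positions $u$ and
$u'$ within the radius $R_0$, and let $L$ now denote their separation
along the walls. The longitudinal Laplacian commutes with the
transverse operator ${\cal D}_\perp$, so
\begin{equation}
G=\int_0^\infty dt\,(4\pi t)^{-(3-n)/2}e^{-L^2/4t}\,p_\perp(t).
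\label{factor}
\end{equation}
Here $p_\perp\ge0$ is defined from ${\cal D}_\perp$ as $p$ was from
${\cal D}$. With $\Phi_k^u=({\cal D}_\perp+k^2)^{-1}\delta_ue/Z$, we
have
\begin{equation}
I(k)\equiv\int_0^\infty t\,p_\perp(t)e^{-k^2t}dt
=\int_{\mathbb R^n}\Phi_k^u\cdot\Phi_k^{u'} . \label{Ik}
\end{equation}
The large-$L$ behavior of $G$ follows from the small-$k$ behavior of
$I$.

Consider first the field $\Phi_k$ of a square-integrable source
${\cal S}$ supported in $|u|\le R_0$. Poincar\'e's inequality on that
set, which contains the wall, gives
\[
{\cal E}[\Phi_k]\le\int{\cal S}\cdot\Phi_k\le C{\cal E}[\Phi_k]^{1/2}.
\]
Thus ${\cal E}[\Phi_k]$ is bounded uniformly in $k$. It follows that
$\Phi_k$ is locally bounded in $L^2$, and that $\Phi_k-U_k{\bf 1}$ is
bounded in $L^2(\mathbb R^n)$. Both conclusions extend to a point
source. Indeed, subtracting a cut-off Green function of the Laplacian,
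which is square integrable for $n\le2$, leaves a source of the previous
kind.

For a positive source $\Phi_k$ increases as $k\to0$, by the maximum
principle, so it has a finite limit. The convergence is smooth near
$|u|=R_0$ when the source lies strictly inside. For $r=|u|>R_0$ we have
$(-\nabla^2+k^2)U_k=0$. If $n=1$, this gives
$U_k=U_k(\pm R_0)e^{-k(r-R_0)}$. If $n=2$, the $l$th angular harmonic
of $U_k$ is its value at $R_0$ times $K_l(kr)/K_l(kR_0)$. The limiting
field therefore tends to a constant multiple of ${\bf 1}$ at infinity,
one for each side if $n=1$. The constant is the limit of
$U_k(\pm R_0)$, or of the angular mean of $U_k$ at $R_0$.

To identify these constants we introduce the source-free solutions
$\Theta$ with the asymptotic behavior
\begin{equation}
\begin{array}{ll}
\Theta^\pm=\max(\pm u,0)\,{\bf 1}+O(1), & n=1,\\[2pt]
\Theta={\bf 1}\ln(r/R_0)+O(1), & n=2,\\[2pt]
\Theta\to{\bf 1}, & n=3.
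\end{array} \label{theta}
\end{equation}
They are constructed by cutting off the leading term near the wall and
cancelling the compactly supported source that this creates. We denote
their zeroth components by $h^\pm$ and $h$. Green's identity, applied
to $\Theta$ and the $k=0$ field of a unit source at $u$, shows that
this field behaves at infinity as
\begin{equation}
h^\pm(u)\,{\bf 1},\qquad \frac{h(u)}{2\pi}\,{\bf 1},\qquad
\frac{h(u)}{4\pi r}\,{\bf 1} \label{far}
\end{equation}
for $n=1,2,3$ respectively.

In particular $h\ge0$. Since $h$ does not vanish identically,
(\ref{conv}) makes every hidden component of $\Theta$ strictly
positive. Equation (\ref{vis}) then gives
$(-Z\nabla^2+\sum_a\chi_a^2m_a^2+\mu^2)h>0$. The scalar strong maximum
principle implies that {\it $h>0$ at every point off the ideal walls},
including the interior of a sealed cavity. The same holds for $h^\pm$.
This is the step that fails at $\chi=0$.

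Returning to (\ref{Ik}), the $L^2$ bounds give
$I=\int_{r>R_0}U_k^uU_k^{u'}+O(1)$. For $n=2$ the harmonics with
$l\ge1$ contribute only $O(|\ln kR_0|)$, because
$K_l(kr)/K_l(kR_0)\le K_1(kr)/K_1(kR_0)$. Using
$\int_0^\infty sK_0^2(s)\,ds=\frac12$ for the angular mean, we obtain
\begin{equation}
I\simeq\frac{{\cal A}_1}{2k}\ \ (n=1),\quad
I\simeq\frac{{\cal A}_2}{4\pi k^2\ln^2kR_0}\ \ (n=2).
\end{equation}
Here ${\cal A}_1=h^+(u)h^+(u')+h^-(u)h^-(u')$ and
${\cal A}_2=h(u)h(u')$, and $\simeq$ means that the ratio tends to one.

We now apply Karamata's theorem \cite{Feller}. It states that if $F$ is
nondecreasing, $\Lambda$ is slowly varying, and
$\int_0^\infty e^{-st}dF(t)\simeq s^{-\gamma}\Lambda(1/s)$ as $s\to0$,
then $F(t)\simeq t^\gamma\Lambda(t)/\Gamma(1+\gamma)$ as $t\to\infty$.
For $F(t)=\int_0^tt'p_\perp(t')\,dt'$ it gives
\[
F\simeq{\cal A}_1\sqrt{t/\pi}\quad{\rm and}\quad
F\simeq\frac{{\cal A}_2\,t}{\pi\ln^2(t/R_0^2)}
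\]
in the two cases.

In (\ref{factor}) we write $p_\perp dt=dF/t$, set $t=L^2s$ and
integrate by parts. The ratio $F(L^2s)/F(L^2)$ tends to $s^{n/2}$ and
is bounded by $C\max(1,s^{n/2})$. Dominated convergence then gives
\[
G\simeq\frac{n\,F(L^2)}{2L^2(4\pi L^2)^{(3-n)/2}}
\int_0^\infty ds\,s^{n-7/2}e^{-1/4s}.
\]
The integral equals $4\sqrt\pi$ for $n=1$ and $2\sqrt\pi$ for $n=2$.
The potential between plates and in a tube is therefore
\begin{eqnarray}
V_{\rm plates}&\simeq&-\frac{q^2}{2\pi L^3}
\sum_\pm h^\pm(u)h^\pm(u'), \label{slab}\\
V_{\rm tube}&\simeq&-\frac{q^2}{4\pi}\,
\frac{h(u)h(u')}{L\ln^2(L/R_0)} . \label{tube}
\end{eqnarray}

For $n=3$, let the charges sit at fixed positions in two bounded boxes,
which are moved a distance $L$ apart. Let $h_1$ and $h_2$ be the
functions $h$ of the two boxes taken separately. Call $\Phi^{(1)}$ the
field of a unit charge at ${\bf x}$ when only the first box is present,
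and $\Phi$ its field when both are. We measure $r$ from ${\bf y}$, and
take the second box to lie in $r<R_0$.

By (\ref{far}), $\Phi^{(1)}\simeq h_1({\bf x}){\bf 1}/4\pi L$ uniformly
for $r\le\sqrt{R_0L}$. In $r>R_0$ the difference $\Phi^{(1)}-\Phi\ge0$
is source free, and it is at most $C{\bf 1}/L$ on $r=R_0$. Since
${\cal D}({\bf 1}/r)\ge0$, the difference is at most $CR_0{\bf 1}/Lr$
for all $r>R_0$. On the sphere $r=\sqrt{R_0L}$ we thus have
$\Phi\simeq h_1({\bf x})\Theta^{(2)}/4\pi L$, where $\Theta^{(2)}$ is
the solution (\ref{theta}) for the second box. The maximum principle
extends this relation to the interior of the sphere, and so
\begin{equation}
V_{\rm boxes}\simeq-\frac{q^2}{4\pi}\,
\frac{h_1({\bf x})h_2({\bf y})}{L}. \label{closed}
\end{equation}
Two charges sealed in separate grounded ideal boxes obey Coulomb's law
at large distances, with nonzero effective charges $qh_1$ and $-qh_2$.

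The amplitudes can be found in closed form for two plates
$b<|z|<b+d$ with constant $\mu$. Put
$\Theta^{\rm e,o}=\Theta^+\pm\Theta^-$, ${\cal M}=Q^{1/2}$ and
${\cal M}_\mu=(Q+\mu^2P/Z)^{1/2}$. Between the plates
$\Theta^{\rm e,o}=X(z)\xi$, with $X=\cosh{\cal M}z$ in the even case
and $X={\cal M}^{-1}\sinh{\cal M}z$ in the odd case, both defined by
their power series.

For $z\ge b+d$ we need $U'=1$ and no growing massive mode, that is,
$\Theta'+{\cal M}\Theta={\bf 1}$. Propagating $\Theta$ and $\Theta'$
across the wall gives $\xi=T^{-1}{\bf 1}$, where
\begin{eqnarray}
T&=&\big({\cal M}_\mu\sinh{\cal M}_\mu d
+{\cal M}\cosh{\cal M}_\mu d\big)X(b)\nonumber\\
&+&\big(\cosh{\cal M}_\mu d
+{\cal M}{\cal M}_\mu^{-1}\sinh{\cal M}_\mu d\big)X'(b).\quad
\end{eqnarray}
The matrix $T$ is invertible, since a null vector would give a nonzero
solution with ${\cal E}=0$. For a spherical shell $b<r<b+d$, the
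function $r\Theta$ solves the odd planar problem, so
$h(r)=h^{\rm o}(r)/r$.

For one hidden photon and ideal walls the result is elementary. Write
$m=m_1$ and $M=m/\sqrt Z$, and let $w$ be the hidden component $\phi_1$
of $\Theta$ at $z=b$. In the cavity $U$ is linear, $\phi_1-\phi_0$ has
mass $M$, and $\phi_0=U-\chi^2(\phi_1-\phi_0)$ vanishes at the wall.
Hence
\begin{eqnarray}
h^{\rm e}(z)&=&\chi^2w_{\rm e}\Big(1-\frac{\cosh Mz}{\cosh Mb}\Big),
\nonumber\\
h^{\rm o}(z)&=&\chi^2w_{\rm o}\Big(\frac zb-\frac{\sinh Mz}{\sinh Mb}
\Big). \label{heo}
\end{eqnarray}
These solutions have $\phi_1'(b)=m\beta w$, with
\[
\beta_{\rm e}=\sqrt Z\tanh Mb,\qquad
\beta_{\rm o}=\sqrt Z\coth Mb+\frac{\chi^2}{mb}.
\]
In the wall $\phi_1''=m^2\phi_1$, and at its outer face
$\phi_1'+m\sqrt Z\phi_1=1$. For either parity this gives
\begin{equation}
\frac1{mw}=(\beta+\sqrt Z)\cosh md+(1+\beta\sqrt Z)\sinh md .
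\end{equation}

Define $\theta(s)=1-s/\sinh s$. For charges on the midplane between the
plates, and at the centers of two equal shells, we obtain to all orders
in $\chi$
\begin{eqnarray}
V_{\rm plates}&\simeq&-\frac{q^2\chi^4w_{\rm e}^2}{4\pi L^3}
\Big(1-\frac1{\cosh Mb}\Big)^2,\\
V_{\rm shells}&\simeq&-\frac{q^2\chi^4w_{\rm o}^2}{4\pi b^2L}\,
\theta^2(Mb).
\end{eqnarray}
As a check, at lowest order the shell has
\[
h(0)=\chi^2e^{-md}\Big(\frac{1-e^{-2mb}}{2mb}-e^{-mb}\Big).
\]
Now $1-h$ is the potential of a shell held at unit voltage, and for
$d\to0$ this expression reproduces Eqs.~(24) and (25) of \cite{Kroff}
at vanishing inner radius.

The same matching evaluates (\ref{fa}). A hidden field $\sinh(mr)/mr$
incident on a single cavity acts as the source $\chi^2m^2\sinh(mr)/mr$,
and so produces $\phi_0(0)=\chi^2f_1$. Outside the cavity
$r\phi_1=m^{-1}\sinh mr+Ce^{-mr}$, whence
$mw(1+\beta_{\rm o})=e^{mb}$. The odd solution in (\ref{heo}) then
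gives
\begin{equation}
f_1=\frac{e^{mb}\,\theta(Mb)}{mb\,(1+\beta_{\rm o})}. \label{fexact}
\end{equation}

Finally we turn to experiments of the Cavendish type, and ask how large
a signal any shape of shield can give. Consider an empty cavity
$\Omega$, contained in a ball of radius $R$ and enclosed by ideal
walls. Suppose that the exterior is at a distance at least $d$ from
$\Omega$. We normalize the applied potential so that $|\phi_0|\le1$ in
the exterior, and put $S=\sup_\Omega|\phi_0|$.

The kernel $m_a^2Y_{m_a}$ has total weight one, and weight
$\sigma_a=(1+m_ad)e^{-m_ad}$ beyond the radius $d$. By (\ref{conv}),
$|\phi_a|\le\sigma_a+S$ on $\partial\Omega$. The maximum principle then
bounds $|\phi_i|$ in $\Omega$ by the solution $\hat\Phi\ge0$ with
constant boundary values $(0,W_1,\dots,W_N)$, where $W_a=\sigma_a+S$.

For any constants $W_a\ge0$ the harmonic function
${\bf 1}\cdot\hat\Phi$ is constant, so
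$Z\hat\phi_0=\sum_a\chi_a^2(W_a-\hat\phi_a)$. Moreover
$(-\nabla^2+m_a^2)\hat\phi_a\ge0$. Comparison with the radial solution
in the ball gives
\[
\hat\phi_a\ge W_a\frac{R\sinh m_ar}{r\sinh m_aR}
\ge W_a\big[1-\theta(m_aR)\big],
\]
and therefore
\begin{equation}
\hat\phi_0\le\frac1Z\sum_a\chi_a^2\,\theta(m_aR)\,W_a . \label{W}
\end{equation}

A second estimate holds when all $W_a=1$. Then ${\bf 1}-\hat\Phi$ has
boundary value $e=Z\sum_j(v_j)_0v_j$. Hence
$1-\hat\phi_0=Z\sum_jr_j\zeta_j$, where $\zeta_j\ge0$ solves
$\nabla^2\zeta_j=M_j^2\zeta_j$ with boundary value one. The massless
term alone equals $Z$, so $\hat\phi_0\le\chi^2$.

We apply (\ref{W}) to the part $\sigma_a$ of $W_a$, and the better of
the two estimates to the part $S$. With
\begin{equation}
\eta_d=\frac1Z\sum_a\chi_a^2(1+m_ad)e^{-m_ad}\,\theta(m_aR),
\end{equation}
and $\eta_0$ its value at $d=0$, this gives
$S\le\eta_d+S\min(\eta_0,\chi^2)$. We arrive at
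\begin{equation}
\frac{\sup_{\rm cavity}|A^0|}{\sup_{\rm exterior}|A^0|}
\le\frac{\eta_d}{1-\min(\eta_0,\chi^2)}, \label{leak}
\end{equation}
for every shape, every $N$ and every $\chi^2<1$. Since $0\le h\le1$ for
a bounded box, the right side also bounds the charge fractions in
(\ref{closed}).

The bound is asymptotically attained at every value of the mixing. Take
a spherical cavity of radius $R$, with $\phi_0=1$ for $r>R+d$. This is
the limit of an electrode that fits closely around the shield. As
$R\to0$, (\ref{conv}) gives $\phi_a\to\sigma_a$ in the cavity, and
(\ref{vis}) gives
$\phi_0(0)\simeq R^2\sum_a\chi_a^2m_a^2\sigma_a/6Z$. The right side of
(\ref{leak}) has the same leading term, because
$\theta(s)\simeq s^2/6$.

In conclusion, the disappearance of the Coulomb term found in \cite{GS}
is a property of a medium that pervades space. In a box surrounded by
vacuum the hidden photons carry the field through the walls, and the
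massless photon carries it over long distances outside. The geometry of
the box then selects one of the laws (\ref{slab})--(\ref{closed}), with
a coefficient that never vanishes. These results concern electric
charges in a linear, local medium. For ideal walls the long-range
potentials are of order $\chi^4$, and we derive no new experimental
limit from them. The leakage is of order $\chi^2$, and (\ref{leak})
limits how much can be gained by changing the shape of the shield.

\begin{thebibliography}{99}

\bibitem{Okun} L.~B.~Okun, Sov. Phys. JETP {\bf 56}, 502 (1982).

\bibitem{Holdom} B.~Holdom, Phys. Lett. B {\bf 166}, 196 (1986).

\bibitem{Abel} S.~A.~Abel, M.~D.~Goodsell, J.~Jaeckel, V.~V.~Khoze and
A.~Ringwald, arXiv:0803.1449.

\bibitem{Caputo} A.~Caputo and R.~Essig, arXiv:2603.08430.

\bibitem{Williams} E.~R.~Williams, J.~E.~Faller and H.~A.~Hill, Phys.
Rev. Lett. {\bf 26}, 721 (1971); D.~F.~Bartlett and S.~L\"ogl, Phys.
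Rev. Lett. {\bf 61}, 2285 (1988).

\bibitem{Roy} J.~Jaeckel and S.~Roy, arXiv:1008.3536.

\bibitem{GS} P.~Gaete and I.~Schmidt, arXiv:1004.1591.

\bibitem{Betzios} P.~Betzios, E.~Kiritsis, V.~Niarchos and
O.~Papadoulaki, arXiv:2006.01840.

\bibitem{Monath} J.~Jaeckel and S.~Monath, arXiv:2606.26240.

\bibitem{Redondo} J.~Jaeckel and J.~Redondo, arXiv:0806.1115.

\bibitem{Kroff} D.~Kroff and P.~C.~Malta, arXiv:2008.02209.

\bibitem{Radio} S.~Chaudhuri {\it et al.}, arXiv:1411.7382.

\bibitem{Qi} X.~Qi, Z.~Xiao, H.-Q.~Zheng, J.~Li, Y.~Xie and M.~Shi,
arXiv:2612.20441.

\bibitem{Protter} M.~H.~Protter and H.~F.~Weinberger, {\it Maximum
Principles in Differential Equations} (Prentice-Hall, Englewood Cliffs,
1967), Chap.~3, Sec.~8. For a probabilistic treatment see X.~Chen,
Z.-Q.~Chen, K.~Tran and G.~Yin, arXiv:1810.00310.

\bibitem{Arendt} W.~Arendt and C.~J.~K.~Batty, Differential Integral
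Equations {\bf 6}, 1009 (1993).

\bibitem{Feller} W.~Feller, {\it An Introduction to Probability Theory
and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971),
Sec.~XIII.5. The analogous large-time laws for scalar heat kernels are
known: M.~Murata, J. Funct. Anal. {\bf 56}, 300 (1984); P.~Collet,
S.~Mart\'{\i}nez and J.~San Mart\'{\i}n, Probab. Theory Relat. Fields
{\bf 116}, 303 (2000).

\end{thebibliography}

\end{document}
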